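\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Forb}{\mathrm{Forb}}
\newcommand{\fol}{\mathrm{fol}}
\newcommand{\cf}{\mathcal F}
\newcommand{\cd}{\mathcal D}
\newcommand{\cj}{\mathcal J}
\newcommand{\cv}{\mathcal V}

\begin{document}
\title{Minor-universal graphs for finite connected excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every set $\cf$ of finite connected graphs, some countable graph with no minor in $\cf$ contains every such graph as a minor. For excluded cliques this was known only up to $K_5$. The result answers a question of Diestel and K\"uhn for every $K_n$, and settles a problem and a conjecture of Georgakopoulos.

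For a single finite excluded minor with at least one edge, connectedness is also necessary. For arbitrary finite excluded minors we prove that countably many members of the class suffice to contain all the others.
\end{abstract}

\section{Introduction}

All graphs in this paper are countable. We write $H<G$ if $H$ is a minor of $G$, and $\Forb(\cf)$ for the class of graphs with no minor in $\cf$. A member $U$ of a class is a \emph{$<$-universal element} if $G<U$ for every member $G$.

Excluding a minor seldom leaves room for a universal graph with respect to subgraphs. Pach \cite{Pach} showed that the planar graphs have none, and Diestel, Halin \& Vogler \cite{DHV} showed that $\Forb(K_n)$ has one only for $n\le4$. See \cite{HMSTW,Krill,Lehner} for more recent results of this kind.

The minor relation behaves better. Diestel \& K\"uhn \cite{DK} constructed a $<$-universal planar graph (a short proof is in \cite{Kont}), and asked which other minor-closed classes have a $<$-universal element, in particular whether $\Forb(K_n)$ does. To our knowledge, the best answer so far is the following.

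\begin{theorem}[Georgakopoulos \cite{Geo}]\label{old}
$\Forb(K_5)$ and $\Forb(K_{3,3})$ have $<$-universal elements, while $\Forb(K_\infty)$ has none.
\end{theorem}

The positive part rests on Wagner's exact decompositions of these classes, which have no known analogue for $K_6$. Georgakopoulos left the cases $5<n<\infty$ open, and posed a more general problem.

\begin{problem}[\cite{Geo}]\label{prob}
Does $\Forb(\cf)$ have a $<$-universal element whenever $\cf$ is a finite set of finite connected graphs?
\end{problem}

Our main result is that it does.

\begin{theorem}\label{main}
For every set $\cf$ of finite connected graphs, $\Forb(\cf)$ has a $<$-universal element.
\end{theorem}

It follows, by taking a disjoint union, from a statement that needs no connectedness.

\begin{theorem}\label{cofinal}
For every set $\cf$ of finite graphs there are $U_1,U_2,\ldots\in\Forb(\cf)$ such that every graph in $\Forb(\cf)$ is a minor of some $U_i$.
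\end{theorem}

For a single finite excluded minor we obtain a complete answer.

\begin{corollary}\label{iff}
Let $F$ be a finite graph with at least one edge. Then $\Forb(F)$ has a $<$-universal element if and only if $F$ is connected.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{main}. Let $F$ be disconnected, with $n$ vertices and a smallest component of order $f$, and suppose that $U$ is universal. Then $U$ has a model of $K_{n-1}$ on a finite vertex set $Y$. If $f=1$, then $U$ contains the infinite edgeless graph, so it has a vertex outside $Y$, and $F<U$.

Let $f\ge2$. The cone over infinitely many disjoint copies of $K_{f-1}$ has no $F$ minor, since each component of $F$ would need the apex. So $U$ has a model of this cone, and one copy of $K_{f-1}$ in it avoids $Y$. If the branch set $B$ of the apex avoids $Y$, then $K_f<U-Y$. Otherwise, join each of the $f-1$ branch sets of this copy to $Y$ by a path through $B$, stopping at its first vertex in $Y$. Merge these paths with the at most $f-1$ branch sets of $K_{n-1}$ that they reach. Either way $U$ has disjoint models of $K_f$ and $K_{n-f}$, so $F<U$, a contradiction.
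\end{proof}

Theorem~\ref{main} also settles several other questions raised in \cite{Geo}.

\begin{corollary}\label{list}
Each of the following classes has a $<$-universal element:
\begin{enumerate}
\item[(i)] $\Forb(K_n)$, for every finite $n$;
\item[(ii)] the graphs all of whose finite subgraphs are linklessly embeddable;
\item[(iii)] the graphs each component of which embeds in a given closed surface, orientable or not;
\item[(iv)] the graphs no component of which has all finite graphs as minors.
\end{enumerate}
\end{corollary}

The classes (i)--(iii) are defined by finite connected excluded minors. For (ii) see \cite{RST}. For (iii), recall that a graph embeds in a closed surface if all its finite subgraphs do; the orientable case of (iii) is proved in \cite{Geo}. For (iv), conjectured in \cite{Geo}, take infinitely many disjoint copies of each graph provided by (i).

\medskip
The proof uses no global description of $\Forb(\cf)$. Instead we study one end of a graph at a time. We show that a whole neighbourhood of the end can be moved into a standard \emph{chain}, inserted arbitrarily close to the end, without creating an excluded minor. There are only countably many standard chains. Each has infinitely many \emph{slots}, which receive the pieces of the neighbourhood. By compactness finitely many chains suffice, and we then repeat the argument inside every slot. Section~\ref{sec:templ} sets up this recursion. Section~\ref{sec:abs} contains the compactness argument and treats ends of finite degree. Ends of infinite degree occupy Sections~\ref{sec:thick} and~\ref{sec:wide}.

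Several ingredients come from earlier work. Gluing finite pieces in all possible ways is the method of \cite{DK,Geo}. Folios, and the pigeonhole argument that makes a flat area homogeneous, are from Robertson \& Seymour \cite{GM13}. Moving paths between rays like pebbles is an idea of Bowler et al.\ \cite{Ubi2}. Their classification of thick ends, and the structure theorem of Diestel \& Thomas \cite{DT}, suggested the picture in Section~\ref{sec:thick}. Our deepest tool is the combing theorem of Golovach, Stamoulis \& Thilikos \cite{GST}, which we apply to flat graphs much as is done in algorithmic work on minors.

\section{Preliminaries}

We use the terminology of \cite{Diestel}. By the graph minor theorem \cite{GM20} we may assume that $\cf$ is finite. We may also assume that it is non-empty, as otherwise $K_\infty$ is universal. Fix $\cf$, and let $h$ be the largest order of its members. Call a graph \emph{free} if it lies in $\Forb(\cf)$. A free graph has no $K_h$ minor, and a graph is free if all its finite subgraphs are.

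\subsection{Rooted graphs}

A \emph{rooted graph} comes with a finite list of distinct vertices, its \emph{roots}. For graphs $P,Q$ with the same roots, $P<Q$ means that $P$ has a model in $Q$ in which every root lies in its own branch set. A \emph{context} is a graph that meets the rooted graph in question exactly in its roots. We write
\[
Q\preceq P \quad\text{if $\Xi\cup Q$ is free for every context $\Xi$ such that $\Xi\cup P$ is free.}
\]
This relation is transitive, holds if $Q<P$, and persists when some roots are forgotten.

A \emph{region} of $Q$ is a rooted subgraph whose roots include each of its vertices that is a root of $Q$ or is incident with an edge outside the subgraph. Regions are \emph{non-overlapping} if they share no edges and meet only in common roots.

A rooted graph is \emph{small} if it has at most $h$ non-root vertices. The \emph{folio} $\fol(Q)$ is the finite set of small minors of $Q$, up to isomorphism.

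\begin{lemma}\label{folio}
Let $Q$ be a rooted graph.
\begin{enumerate}
\item[(i)] Let $P$ be a region of $Q$. Each minor of $Q$ in $\cf$ or in $\fol(Q)$ remains a minor when $P$ is replaced by a suitable member of $\fol(P)$.
\item[(ii)] $Q$ has a finite subgraph with the same roots and folio, called a \emph{core}. Every core $Q^\circ$ satisfies $Q\preceq Q^\circ$.
\item[(iii)] If $Q'$ arises by replacing any number of non-overlapping regions $P$ of $Q$ by graphs $P'\preceq P$, then $Q'\preceq Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), intersect the branch sets with $P$. A component that contains no root of $P$ is a whole branch set, and there are at most $h$ of these. Split the other components into connected sets with one root each, and contract. For (ii), unite finite models of the members of $\fol(Q)$, and apply (i). For (iii), a finite model involves only finitely many replacements, which can be undone one at a time.
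\end{proof}

Let $\Theta$ be a minimal graph containing a given finite, possibly rooted, minor, and let $A$ be a set of fewer than $h$ vertices. A \emph{skeleton} of $\Theta$ is a set $I\subseteq V(\Theta)$ such that the components of $\Theta-I$ are non-trivial paths, and $I$ contains the roots, $A\cap V(\Theta)$, a vertex of each branch set, and all vertices of degree other than~$2$. The branch sets are trees with boundedly many leaves. So we can, and always will, choose $I$ so that its size and the degrees of its vertices are bounded in terms of $h$ and the order of the minor. The minor survives if the paths of $\Theta-I$ are replaced by disjoint connected graphs that avoid $I$ and contain the same pairs of ends.

\subsection{Ends}

Let $\omega$ be an end of $G$. For finite $S\subseteq V(G)$, let $C(S)$ be the component of $G-S$ that contains tails of the $\omega$-rays. A set \emph{separates $S$ from $\omega$} if it meets every $\omega$-ray starting in $S$. A vertex $v$ \emph{dominates} $\omega$ if no finite set avoiding $v$ separates it from $\omega$.

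\begin{lemma}\label{cuts}
Suppose that no vertex dominates $\omega$, and let $S$ be finite. There are finite sets $X_1,X_2,\ldots$ such that $X_1\subseteq C(S)$ separates $S$ from $\omega$, each $X_{n+1}\subseteq C(X_n)$ separates $X_n$ from $\omega$, and $\bigcap_n C(X_n)=\emptyset$. Moreover, there are $|X_n|$ disjoint $X_n$--$X_{n+1}$ paths, and these paths combine into disjoint $\omega$-rays.
\end{lemma}
\begin{proof}
As no vertex of $S$ dominates $\omega$, some finite $Y\subseteq C(S)$ separates $S$ from $\omega$. Let $X_1$ be a smallest set separating $Y$ from $\omega$. By Menger's theorem, there are $|X_1|$ disjoint paths from $Y$ through $X_1$ to any finite subset of $C(X_1)$ that separates $X_1$ from $\omega$. Now iterate, replacing $S$ by $X_n$ together with the first $n$ vertices of $G$.
\end{proof}

We use Menger's theorem also in its augmenting form \cite[Section~3.3]{Diestel}: if the largest number of disjoint $Y$--$Y'$ paths is finite, then for any given family of such paths there is a largest family whose ends include those of the given one.

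Given disjoint rays, a \emph{rung} is a path between two of them that meets the rays only in its ends. We need two further facts.

\begin{theorem}[Halin \cite{Halin}]\label{halin}
If $\omega$ contains infinitely many disjoint rays, then it contains an infinite sequence of disjoint rays with infinitely many disjoint rungs between any two consecutive ones.
\end{theorem}

\begin{lemma}[{\cite[Lemma~4.3]{Ubi1}}]\label{link}
Given two families of $n$ disjoint $\omega$-rays and a finite set $S$, there are $n$ disjoint rays that follow the first family until it has left $S$ for the last time, avoid $S$ afterwards, and share tails with the second family in some order.
\end{lemma}

\subsection{Flat graphs}

Let $A$ be a finite set of vertices. A \emph{flat graph} is a union of non-overlapping regions, called \emph{cells}, together with a plane graph $H$, its \emph{frame}, whose vertices are called \emph{nodes}. We require the following.
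\begin{itemize}
\item The roots of a cell are $A$ and one, two or three nodes. These nodes form a clique of $H$. If there are three, their triangle bounds a disc with no node inside, and we list them anticlockwise.
\item Every edge of $H$ lies in the clique of some cell.
\item Any two nodes of a cell are joined in it by a path containing no other root.
\end{itemize}
A cell is \emph{plain} if it consists of $A$, two nodes and the edge between them.

A path between nodes that avoids $A$ \emph{projects} to the path of $H$ through the same nodes. Conversely, we \emph{lift} an edge of $H$ by replacing it with a path in a cell as above. Disjoint edges never belong to a common cell, so disjoint subgraphs of $H$ have disjoint lifts.

Given cyclically ordered vertices of a graph, a \emph{cross} is a pair of disjoint paths between such vertices whose ends alternate in this order.

\begin{theorem}[Two paths theorem; see \cite{GM9}]\label{two}
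A finite graph with no cross is a union of non-overlapping regions with at most three roots each, which can be represented by closed discs inside a disc $\Delta$ as follows. The roots of a region lie on the boundary of its disc, two discs meet only in common roots, and the given vertices are roots that appear on the boundary of $\Delta$ in the given order.
\end{theorem}

A \emph{linkage} is a set of disjoint paths. The following is a special case of the combing theorem.

\begin{theorem}[\cite{GST}]\label{comb}
For every $\ell$ there are an odd $p\ge3$ and a $q$ with the following property. Let a finite graph be the union of a graph embedded in a closed annulus and two disjoint graphs, one meeting it only in the inner boundary and the other only in the outer boundary. Suppose that the embedded graph has $p$ disjoint concentric cycles, the first and last of which bound the annulus, and $q$ disjoint paths, called \emph{rails}, each meeting every cycle in a non-empty path. Then for every linkage of at most $\ell$ paths with no end in the annulus, there is a linkage with the same pairs of ends that meets the closed annulus spanned by the three middle cycles only within the rails.
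\end{theorem}

\section{Chains and templates}\label{sec:templ}

A \emph{graph with slots} is a rooted graph with a family of non-overlapping finite regions, its \emph{slots}. We regard the vertices of each slot as numbered. To \emph{fill} a slot $R$ is to replace it by a graph $P\supseteq R$ with $P\preceq R$. Filling any number of slots of $\Gamma$ gives a \emph{filling} $\Gamma^*$, and $\Gamma^*\preceq\Gamma$ by Lemma~\ref{folio}.

A model of $\Gamma$ in $\Gamma'$ \emph{respects slots} if the slots of $\Gamma$ are assigned distinct copies among the slots of $\Gamma'$, so that the copy of each vertex lies in its branch set. Such a model extends to any filling of $\Gamma$, once the corresponding slots of $\Gamma'$ are filled in the same way.

A \emph{block} is a finite graph with slots whose roots are divided into a set $A$, an \emph{entrance} and an \emph{exit}. The entrance and the exit each consist of $d$ \emph{terminals} and an ordered, possibly empty, list of \emph{wires}. A \emph{track linkage} consists of $d$ disjoint paths avoiding $A$ that join corresponding terminals. We \emph{concatenate} blocks by identifying their copies of $A$, and each exit with the next entrance. An infinite concatenation is rooted at $A$ and its first entrance.

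\begin{definition}\label{system}
A set $\cd$ of blocks with common $A$ and $d$ is a \emph{narrow system} if each block has a track linkage and no wires. It is a \emph{wide system} if it satisfies the following.
\begin{enumerate}
\item[(W1)] For any numbers of entrance and exit wires, $\cd$ contains a \emph{connector}. This is a block without slots in which any entrance wires can be joined, in order, to any equally many exit wires. The paths are required to be disjoint from each other and from a track linkage, and to have no roots as inner vertices.
\item[(W2)] For all $D\in\cd$ and $n$, some $D'\in\cd$ is an \emph{$n$-widening} of $D$. This means that $D'-A$ has $n$ disjoint paths joining entrance wires to exit wires in order, disjoint from a track linkage. It also means that $D$ has a slot-respecting rooted model in $D'$, when its wires are identified with suitable subsequences of those of $D'$.
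\end{enumerate}
\end{definition}

Given a system $\cd$, let $D_1,D_2,\ldots$ list its blocks with every possible colouring of their slots by natural numbers, each infinitely often. If $\cd$ is narrow, its \emph{chain} is $D_1D_2\cdots$. If it is wide, its \emph{chain with $n_0$ wires} is
\[
\Gamma_0D'_1\Gamma_1D'_2\Gamma_2\cdots,
\]
where $D'_j$ is an $(n_0+j)$-widening of $D_j$ that inherits its colours, the $\Gamma_j$ are connectors, and $\Gamma_0$ has $n_0$ entrance wires.

\begin{lemma}\label{chain}
Every infinite concatenation $E_1E_2\cdots$ of coloured blocks of $\cd$ has a rooted model, respecting slots and colours, in the chain with the same entrance.
\end{lemma}
\begin{proof}
Choose $j_1<j_2<\cdots$ such that $D_{j_l}=E_l$ and $j_l$ is at least the number of exit wires of $E_l$. Place $E_l$ in $D_{j_l}$ or its widening. Join each exit to the next entrance, and the entrance of the chain to that of $E_1$, through the intervening blocks. For this use their track linkages and the paths of (W1) and (W2).
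\end{proof}

We will only use the systems of Definitions~\ref{narrowdef} and~\ref{admissible}. Each is specified by finitely many integers and finite sets of finite graphs, so there are countably many. Fix one chain for each of them and each $n_0$, and call these chains \emph{standard}.

A \emph{template} consists of a finite rooted graph, its \emph{base}, with finitely many standard chains attached at their roots. There are countably many templates. The following will be proved in Sections~\ref{sec:abs}--\ref{sec:wide}.

\begin{proposition}\label{templ}
For every free rooted graph $Q$ there is a template $T\preceq Q$ that has a filling $T^*$ with $Q<T^*$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{cofinal}]
For every finite numbered rooted graph $R$, let $T(R,0),T(R,1),\ldots$ list, possibly with repetitions, the templates $T\preceq R$ whose base contains $R$. One of them is $R$ itself.

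Given a free template $T_0$ without roots, define $T_{n+1}$ from $T_n$ by filling each slot $R$ of colour $c$ with $T(R,c)$. The slots of $T_{n+1}$ are those of the inserted templates. We have $T_n\subseteq T_{n+1}\preceq T_n$, so $U(T_0):=\bigcup_nT_n$ is free. There are countably many such graphs.

Let $G$ be free, with vertices $v_1,v_2,\ldots$, and let $T_0$ be its template from Proposition~\ref{templ}. We show that $G<U(T_0)$. The \emph{fixed part} of $T_n$ is what remains after removing the chains inserted last, except for their roots. We construct a model of $G$ in a filling of $T_n$, together with a finite submodel $\mu_n$ of $G[v_1,\ldots,v_n]$ lying in the fixed part, such that $\mu_{n+1}$ extends $\mu_n$. The union of the $\mu_n$ is then a model of $G$ in $U(T_0)$. We start with $\mu_0$ empty.

Given stage $n$, extend $\mu_n$ to a finite submodel $\mu$ of $G[v_1,\ldots,v_{n+1}]$. For each slot $R$, filled by $P$ say, let $J_P$ be the union of $R$ with the part of $\mu$ in $P$. Apply Proposition~\ref{templ} to $P-E(J_P)$, rooted at $V(J_P)$, and put $J_P$ back. We obtain a template $T_P\preceq P\preceq R$ whose base contains $J_P$, and some filling of which contains $P$ as a minor rooted at $V(J_P)$. Thus $T_P=T(R,c_R)$ for some $c_R$.

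Recolour each slot $R$ with $c_R$. By Lemma~\ref{chain}, each recoloured chain has a rooted model in the original one that respects slots and colours. Use these models to move each $P$ to a slot of colour $c_R$. This does not affect $\mu_n$. It turns $\mu$ into a finite submodel $\mu_{n+1}$ lying in the union of $T_n$ and the moved graphs $J_P$. Finally, replace each $P$ by the above filling of $T_P$, and fill the unused slots with their templates. We obtain a model of $G$ in a filling of $T_{n+1}$, and $\mu_{n+1}$ lies in the fixed part.
\end{proof}

\section{Absorbing a region}\label{sec:abs}

Let $Q$ be a free rooted graph. For bookkeeping, we regard each isolated vertex as carrying a loop. The edge sets of regions of $Q$ form a Boolean algebra. Its principal ultrafilters correspond to edges, and the others play the role of points at infinity (compare \cite{Tangles}). We say that a region lies in an ultrafilter if its edge set does.

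\begin{definition}\label{absorb}
An ultrafilter $u$ \emph{absorbs} a region $B\in u$ if the following holds for every region $N^*\in u$. We can divide $B$ into non-overlapping regions $N,P_1,\ldots,P_t$ with $N\subseteq N^*$, and choose a finite graph $J\subseteq\bigcup_iP_i$ containing the roots of all these regions and of $B$, so that:

\smallskip
$(*)$ whenever $B'$ arises from $B$ by replacing each $P_i$ with some $P'_i\preceq P_i$ containing $J\cap P_i$, there are a template $T\preceq N$ and a filling $T^*$ of it with $B'<J\cup T^*$.
\end{definition}

Thus the contents of $B$ can be moved into $T^*$, and outside $T^*$ only finitely many edges of $B$ are still needed. Allowing the $P_i$ to change will let us absorb overlapping regions one after the other.

\begin{proposition}\label{absprop}
Every non-principal ultrafilter absorbs some region.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{templ} from Proposition~\ref{absprop}]
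The space of ultrafilters is compact. So there are distinct ultrafilters $u_1,\ldots,u_m$ absorbing regions $B_1,\ldots,B_m$ that together contain all but finitely many edges of $Q$.

Apply Definition~\ref{absorb} for $i=m,m-1,\ldots,1$ in turn, obtaining $N_i$, $J_i$ and the \emph{pieces} $P_1,\ldots,P_t$ of $B_i$. At step $i$ choose $N^*\in u_i$ so small that it lies in no other $u_j$ and satisfies the following for each $j>i$.
\begin{itemize}
\item It is contained in a piece of $B_j$, or has no edge in $B_j$. This is possible because $N_j\notin u_i$.
\item It contains no edge of $J_j$, and misses at least one edge at each vertex of $J_j$. Hence each vertex of $J_j$ in $N_i$ is a root of $N_i$.
\end{itemize}

Now let $Q_0=Q$, and define $Q_i$ for $i=1,\ldots,m$ as follows. In $Q_{i-1}$ the region $B_i$ has become a region $B'_i$, in which only the pieces have changed, in the way that $(*)$ permits. Let $T_i^*\preceq N_i$ be the filled template given by $(*)$, and obtain $Q_i$ by replacing $N_i$ with $T_i^*$. Then $Q_m\preceq Q$.

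Put $W_0=Q$. Obtain $W_i\subseteq Q_i$ from $W_{i-1}$ by deleting the edges and non-root vertices of $B'_i$ and adding $J_i\cup T_i^*$. By $(*)$ we have $W_{i-1}<W_i$. The graph $W_m$ is the union of a finite graph and some of the $T_i^*$. So it is a filling of a template $T$, and we have $Q<W_m$ and $T\subseteq W_m\subseteq Q_m\preceq Q$.
\end{proof}

We begin the proof of Proposition~\ref{absprop} with the cases that need no wires.

\begin{definition}\label{narrowdef}
For a finite set $\cv$ of small rooted graphs, the \emph{narrow system of $\cv$} consists of all blocks that have a track linkage and no wires, have folio contained in $\cv$, and are their own unique slot.
\end{definition}

\begin{lemma}\label{narrow}
Let $B$ be a concatenation of regions $P_1,P_2,\ldots$, each rooted at $A$, $d$ entrance terminals and $d$ exit terminals, and each having a track linkage. Suppose that every member of $\cv:=\bigcup_n\fol(P_n)$ lies in infinitely many of these folios. Then for each $j\ge2$, property $(*)$ holds for $N=P_jP_{j+1}\cdots$ and $P_1,\ldots,P_{j-1}$, with $J$ a union of cores of the latter.
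\end{lemma}
\begin{proof}
Let $T$ be the standard chain of the narrow system of $\cv$. Suppose that $\Xi\cup T$ is not free. By Lemma~\ref{folio}(i), the same holds with $T$ replaced by a finite concatenation of members of $\cv$. These members are minors of pieces $P_{n_1},P_{n_2},\ldots$ with $j\le n_1<n_2<\cdots$, which we can join by track linkages. So $\Xi\cup N$ is not free, and $T\preceq N$.

Cores of the $P_n$ are blocks of this system, and $B'$ is a filling of their concatenation. By Lemma~\ref{chain}, $B'$ is a minor of a filling of $T$. The track linkages in $J$ join the entrance of $B$ to that of $T$.
\end{proof}

Let $u$ be non-principal, and let $S$ be a finite vertex set containing the roots of $Q$. An \emph{$S$-bridge} is an edge with both ends in $S$, or a component of $Q-S$ together with its edges to $S$. We root it at its vertices in $S$.

\medskip\noindent\emph{Case 1: for some such $S$, no $S$-bridge lies in $u$.}
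Classify the bridges by their roots and folios. There are finitely many classes, so the union $B$ of one class lies in $u$. Let $A$ be its set of roots. Given $N^*\in u$, all but finitely many bridges are contained in $N^*$ or have no edge in it. Hence infinitely many bridges of $B$ are contained in $N^*$. Distribute all but one of these into infinitely many infinite groups, with unions $P_2,P_3,\ldots$, and let $P_1$ be the union of the remaining bridges of $B$. By Lemma~\ref{folio}(i) we have $\fol(P_1)\subseteq\fol(P_2)=\fol(P_3)=\cdots$. So Lemma~\ref{narrow}, with $d=0$ and $j=2$, shows that $u$ absorbs $B$.

\medskip
Otherwise $u$ selects a component of $Q-S$ for each $S$, and these components are nested as $S$ grows. They determine an end $\omega$, and $u$ consists of the regions that contain tails of the $\omega$-rays. Let $A$ be the set of vertices dominating $\omega$. Then $|A|<h$, since $h$ such vertices would be the branch vertices of a subdivided $K_h$.

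From now on $G:=Q-A$, and $C(S)$ is taken in $G$, where $\omega$ is undominated. Apply Lemma~\ref{cuts} with $S$ the set of roots of $Q$ outside $A$. The sizes $|X_n|$ are non-decreasing.

\medskip\noindent\emph{Case 2: eventually $|X_n|=d$.}
Let $P_n$ consist of the edges of $Q$ with an end in $C(X_n)$ but none in $C(X_{n+1})$, rooted at $A\cup X_n\cup X_{n+1}$. Number the $X_n$ along the $d$ rays. After we discard finitely many $P_n$, the hypothesis of Lemma~\ref{narrow} holds, because there are only finitely many small graphs with these roots. Every $N^*\in u$ contains $P_jP_{j+1}\cdots$ for large $j$. So $u$ absorbs the union of the $P_n$.

\medskip
In the remaining case $\omega$ contains infinitely many disjoint rays.

\section{The structure of a thick end}\label{sec:thick}

We keep the notation $Q,A,G,\omega$. Our aim is to divide a neighbourhood of $\omega$ into a flat strip and an outer part of bounded width.

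\subsection{Packing rays together}

\begin{lemma}\label{rays}
For every $k$ there are disjoint $\omega$-rays $R_{-k},\ldots,R_k$ in $G$ such that:
\begin{enumerate}
\item[(i)] any two consecutive rays are joined by infinitely many disjoint rungs;
\item[(ii)] every finite $S$ is separated from $\omega$ by a finite set $Z\cup K\subseteq C(S)$, where $Z$ consists of one vertex of each $R_i$ with $i\ne0$, and $K$ is connected and meets $R_0$ but no other $R_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that any $2k+1$ disjoint $\omega$-rays, one of them designated as $R_0$, can be rerouted after a given $S$ so that (ii) holds for this $S$. We may assume that $S$ contains their first vertices.

Pick $y_i\in R_i$ after the last vertex of $R_i$ in $S$, and let $S'$ be $S$ together with the initial segments ending at the $y_i$. By Lemma~\ref{cuts} there are disjoint finite connected sets $J_1,\ldots,J_{2k+1}\subseteq C(S')$, each separating $S'$ from $\omega$. Let $J$ be their union. By the same lemma, some finite $X\subseteq C(S'\cup J)$ separates $S'\cup J$ from $\omega$ and sends $|X|$ disjoint $\omega$-rays into $C(X)$. Obtain $G'$ from $G$ by deleting $C(X)$ and all of $S'$ except the $y_i$. Put $Y=\{y_i: i\neq0\}$, and let $K_0$ be the segment of $R_0$ from $y_0$ to its first vertex in $X$.

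Choose a maximal connected set $K$ with $K_0\subseteq K\subseteq K_0\cup J$ such that $G'-K$ has $2k$ disjoint $Y$--$X$ paths. Consider a vertex $v\in J\setminus K$ with a neighbour in $K$. By maximality and Menger's theorem, $G'-K$ has a separation $(L,L')$ of order $2k$ with $Y\cup\{v\}\subseteq L$ and $X\setminus K\subseteq L'$. By submodularity, one such separation works for all these $v$ at once. Its separator $Z$ consists of one vertex of each of the $2k$ paths.

Some $J_l$ avoids $Z$. As $J_l$ is connected and meets $K_0$, each component of $J_l-K$ contains one of the vertices $v$. Hence $J_l\setminus K\subseteq L\setminus L'$. An $\omega$-ray from $S$ runs in $G'$ from its last vertex in $J_l$ until it reaches $X$, so it meets $Z\cup K$. Continue $K_0$ and the $2k$ paths along the rays from $X$. This is the required rerouting. By Lemma~\ref{link}, we can afterwards return to the tails of the original rays, in some order.

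Now take $2k+1$ consecutive rays from Theorem~\ref{halin}, and call them columns. We alter them in infinitely many steps, after each of which our rays end in tails of the columns. In step $n$, first reserve a new rung between every two consecutive columns, beyond all earlier alterations. Then reroute as above, designating the ray that currently follows the middle column. For $S$ take the first $n$ vertices of $G$, all earlier alterations, rungs and separators, and initial segments of the rays reaching past all of these.

The rays converge to disjoint rays, on which no step is disturbed by later ones. Some assignment of the rays to the columns occurs at the start of infinitely many steps. Numbering the rays by this assignment gives (i) and (ii).
\end{proof}

\subsection{Routing along the rays}

Let $R_{-k},\ldots,R_k$ be as in Lemma~\ref{rays}. A finite graph $J$, rooted at $A$ and $x_1,\ldots,x_j$, \emph{recurs within $a$} if there are indices $-a\le i_1<\cdots<i_j\le a$ with the following property. For every finite $S\subseteq V(G)$, there is a finite model of $J$ in $Q-S$, rooted at $A$, that avoids all $R_i$ with $|i|>a$. Moreover, for each $l$ the model meets $R_{i_l}$, and the first vertex of $R_{i_l}$ in the model lies in the branch set of $x_l$.

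A \emph{diagram} is a finite multigraph drawn in the closed upper half-plane, meeting the boundary line exactly in its roots, which are listed from left to right. Some non-root vertices are \emph{tiles}. A tile of degree $j$ carries a graph $J$ as above, with $x_1,\ldots,x_j$ assigned to its edges in anticlockwise order. The \emph{graph of the diagram} is obtained by substituting these graphs for the tiles and identifying their copies of $A$.

\begin{lemma}\label{route}
For every $s$ there is $w(s)$ with the following property. Let $a+w(s)\le n\le k$. Consider a diagram with at most $s$ vertices and edges, each tile of which recurs within $a$ after some cyclic shift of $x_1,\ldots,x_j$. Identify its roots, in order, with vertices on distinct rays among $R_{-n},\ldots,R_n$, and let $S\subseteq V(G)$ be finite. Then the graph of the diagram has a finite rooted model in $Q$ that avoids the $R_i$ with $|i|>n$, and meets $S$ only in the tails starting at these roots.
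\end{lemma}
\begin{proof}
We may assume that the roots are leaves. Redraw the diagram so that all edges arrive at each non-root vertex from below, with the appropriate edge leftmost at each tile. Arrange that the non-root vertices and the finitely many local extrema of the edges have distinct heights. There are finitely many cases for each $s$, so we may assume that every horizontal line meets the drawing in at most $w(s)$ points.

Sweep a horizontal line upwards. Represent its intersections with the edges by \emph{strands}: paths under construction that currently follow distinct rays among $R_{-n},\ldots,R_n$, in the same order. A strand can move to an unoccupied neighbouring ray along a rung. All rungs and models are chosen beyond $S$ and beyond everything used so far.

At a local minimum, make room and start two strands from the ends of a rung. At a local maximum or an ordinary vertex, move the strands concerned to consecutive rays and join them by rungs. At a tile, move its strands to $R_{i_1},\ldots,R_{i_j}$, and the others to rays with $|i|>a$ on the appropriate sides. Then extend the strands of the tile until they first meet a model of its graph.
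\end{proof}

\begin{lemma}\label{disc}
For every $q$ there is $s$ with the following property. Let $\Gamma$ be a finite flat graph with its frame in the closed upper half-plane, rooted at $A$ and $q$ nodes on the boundary line. Suppose that each cell is plain or has its folio contained in a set $\cj$. Then every member of $\fol(\Gamma)$ is a minor of the graph of a diagram with at most $s$ vertices and edges and with tiles from $\cj$.
\end{lemma}
\begin{proof}
Let $\Theta\subseteq\Gamma$ be minimal with this minor, and let $I$ be its skeleton. Call a cell \emph{special} if it has a non-root vertex in $I$, or contains an edge of $\Theta$ incident with $A$. Call a node special if it lies in $I$ or in a special cell. There are boundedly many of both, and no plain cell is special.

The edges of $\Theta$ outside the special cells form boundedly many internally disjoint paths, possibly closed, between special nodes. These have no inner vertex in $I$, so we may replace each by an edge. Their projections let us draw these edges without crossings, outside the triangles of the special cells. Represent each special cell by a tile joined to its nodes. By Lemma~\ref{folio}(i), a suitable member of its folio can serve as the graph of the tile.
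\end{proof}

\subsection{A flat strip}\label{sec:strip}

We now fix constants, depending only on $h$.
\begin{itemize}
\item Let $\ell$ bound the number of vertices in or adjacent to the skeleton of a minimal non-free graph. Take $p,q$ from Theorem~\ref{comb}, and put $m=(3\ell+1)p$.
\item Take $s$ from Lemma~\ref{disc}, and put $w=\max\{w(s),q\}$ and $e=w+m+5$.
\item Let $\nu$ bound the number of small graphs with at most $h+2$ roots, and put $a=(\nu+1)e+5$.
\item Draw $K_h$ in the plane, and turn each crossing into a tile carrying the two edges $x_1x_3$ and $x_2x_4$. Let $s_0$ be the number of vertices and edges of this diagram, and put $k=a+2h+w(s_0)$.
\end{itemize}
Fix rays $R_{-k},\ldots,R_k$ as in Lemma~\ref{rays}.

\begin{lemma}\label{jump}
Some finite set meets all rungs between $R_i$ and $R_j$ with $|i|\le a$ and $|i-j|\ge2$.
\end{lemma}
\begin{proof}
If not, some such pair is joined by infinitely many disjoint rungs. Call two indices adjacent if their rays are joined in this way. Then $i$ is the centre of a path on $2h+1$ indices and has a further neighbour off this path. Indeed, if $|i-j|>h$, take the path $i-h,\ldots,i+h$ and the neighbour $j$. If, say, $i-h\le j\le i-2$, take the path $j-h+1,\ldots,j,i,\ldots,i+h$ and the neighbour $i-1$.

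Run $h$ strands along the rays of this path. Any one strand can be moved to the spare ray. Each other strand can then be joined to it by a rung while passing $R_i$, after which the first strand can be returned. Doing this for every strand gives a $K_h$ minor, a contradiction.
\end{proof}

Let $S$ be a finite set that contains the set of Lemma~\ref{jump} and the roots of $Q$ outside $A$, and meets each ray in a non-empty initial segment. Let $G_S$ consist of the tails $R_i-S$ with $|i|\le a$, together with those bridges of $\bigcup_i(R_i-S)$ in $G-S$ that attach to some $R_i$ with $|i|<a$. Then $G_S$ is connected, avoids the other rays, and meets the rest of $G-S$ only in $R_{\pm a}$. Call the first vertices of its $2a+1$ tails its \emph{feet}.

We can choose $S$ so that $G_S$ has no cross with respect to its feet. Otherwise the graph with edges $x_1x_3$ and $x_2x_4$ would recur within $a$, and Lemma~\ref{route} would give a $K_h$ minor.

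Let $W\subseteq V(G_S)$ be a maximal set containing no foot, such that each component of $G_S[W]$ has at most three neighbours in $G_S$. It exists by Zorn's lemma, since four neighbours of a component are witnessed by a finite connected set. Obtain $H$ from $G_S-W$ by making each of these neighbourhoods complete. Then $H$ has no cross, as a cross would lift to $G_S$. By the maximality of $W$ and Menger's theorem,
\begin{equation}\label{fan}
\text{every vertex of $H$ other than a foot has a $4$-fan to the feet.}
\end{equation}

Add to $H$ a cycle through the feet, in order, and a new vertex adjacent to all feet. We claim that the result is planar. If not, it contains a subdivided $K_5$ or $K_{3,3}$, by Kuratowski's theorem for countable graphs \cite{DS}. Apply Theorem~\ref{two} to a finite subgraph of $H$ containing the feet, the part of this subdivision in $H$, and the fans of its branch vertices. Because of the fans, no branch vertex is a non-root vertex of one of the regions. So we can draw the subdivision without crossings, a contradiction.

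By \eqref{fan}, it follows that $H$ can be drawn in the closed upper half-plane with its feet on the boundary line, from left to right, and that no triangle has a vertex inside. Thus $G_S$, together with $A$ and the edges between the two, is flat with frame $H$. For the cells, group the components of $G_S[W]$ and the edges of $G_S-W$ by the clique to which they attach. Put each edge from $A$ to a vertex $v$ into the cell that has $v$ as a non-root vertex, or into the cell whose only node is $v$.

No cell contains a tail of one of our rays, since it would then contain tails of all $2a+1$. So the rays $R_i$ with $|i|\le a$ project to disjoint rays of $H$, which we denote by the same letters. Consecutive ones are still joined by infinitely many disjoint rungs. We always lift edges of these rays to the original ray segments.

Using the rungs, choose disjoint \emph{rows} $\rho_0,\rho_1,\ldots$ in $H$. These are paths that meet $R_{-a},\ldots,R_a$ in this order, each in a subpath, and that appear on every ray in the order of their indices. A \emph{window} is a closed disc bounded by two rows and by $R_{-i}$ and $R_i$, where $0<i<a$. For fixed $i$, let $\Delta_i$ be the union of these windows. We say that a cell lies in a window, or in $\Delta_i$, if its clique does.

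The part of $\Delta_{a-1}$ beyond a sufficiently high row avoids any given finite set $S'$ and is connected to the tails of our rays. So its cells lie in $C(S')\cup A$. As no vertex of $S$ dominates $\omega$, we may therefore discard some rows and assume that the cells in $\Delta_{a-1}$ have no neighbours in $S$. They also avoid $R_{\pm a}$. Hence they are regions of $Q$, and the union of the cells in $\Delta_i$ meets the rest of $Q$ only in $A$ and in nodes on the boundary of $\Delta_i$.

Let $\cj_i$ be the set of small graphs that lie in the folios of cells in $\Delta_i$ beyond every row, allowing all cyclic shifts of the nodes.

\begin{lemma}\label{recur}
If $i\le a-4$, then each $J\in\cj_i$ recurs within $i+3$, after a cyclic shift.
\end{lemma}
\begin{proof}
Take a cell in $\Delta_i$ with $J$ in its folio, far out, and let $j\le3$ be its number of nodes. Surround it by three disjoint concentric cycles that bound windows with sides on $R_{\pm(i+1)}$, $R_{\pm(i+2)}$ and $R_{\pm(i+3)}$. Let $Y$ consist of the first vertices of $R_{-1},R_0,R_1$ on the outermost cycle.

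By \eqref{fan}, there are $j$ disjoint paths in $H$ from the nodes of the cell to the feet. Any set of fewer than $j$ vertices misses one of these paths, one of the three cycles and one of the three rays. So by Menger's theorem the largest window contains $j$ disjoint paths from the nodes to $Y$. By planarity they preserve the anticlockwise order.

Lift these paths, and add them to the branch sets of a model of $J$ in the cell. The lifts use no non-root vertex of the cell, as each path contains only one of its nodes. We obtain a model as required, arbitrarily far out. One choice of indices and shift occurs infinitely often.
\end{proof}

The sets $\cj_i$ increase with $i$ and have at most $\nu$ elements. So there is $b'\ge1$ such that $b:=b'+e\le a-4$ and $\cj_{b'}=\cj_b=:\cj$. Put $c=b'+4+w$. There are exactly $m$ integers between $c$ and $b$, exclusive. By Lemma~\ref{recur},
\begin{equation}\label{canroute}
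\begin{gathered}
\text{Lemma~\ref{route} applies, with $n=c-1$, to all diagrams}\\
\text{with at most $s$ vertices and edges and with tiles from $\cj$.}
\end{gathered}
\end{equation}
We call the rays $R_i$ with $c<|i|\le k$ the \emph{tracks}.

\subsection{Sections}\label{sec:sections}

Consider a separator $X=Z\cup K$ from Lemma~\ref{rays}(ii), far out. We may assume that its vertex $z$ on $R_i$ is a node whenever $c\le|i|\le b$. Indeed, suppose that $R_i$ passes through $z$ inside a cell, from the node $x\notin C(X)$ to the node $y\in C(X)$. If the cell has a third node in $C(X)$, replace $z$ by $x$, and otherwise replace it by $y$. An $\omega$-ray that meets $X$ only in $z$ enters this cell outside $C(X)$ and leaves it inside $C(X)$, so it also contains the new vertex.

The set $K$ is connected, meets $R_0$ and avoids $R_{\pm1}$. Hence $K$ and the vertices of $Z$ on rays with $|i|<c$ lie in cells in $\Delta_c$, and avoid the boundary of $\Delta_c$.

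Passing to a subsequence of the rows, choose such separators $X_1,X_2,\ldots$ alternately with them, as follows. Writing $C_n=C(X_n)$, we require that $X_{n+1}\subseteq C_n$ separates $X_n$ from $\omega$, and that $\bigcap_nC_n=\emptyset$. We also require that the cells in $\Delta_b$ from $\rho_n$ onwards lie in $C_n\cup A$, and that those up to $\rho_n$ avoid $X_{n+1}\cup C_{n+1}$. Define two regions.
\begin{itemize}
\item $M_n$ is the union of the cells in the window of $\Delta_c$ between $\rho_n$ and $\rho_{n+1}$, except for those on $\rho_{n+1}$. Its roots are $A$ and the nodes on the boundary of this window.
\item $V_n$ consists of the cells in $\Delta_b$, but not in $\Delta_c$, that have a node in $C_n$ and none in $C_{n+1}$, together with the edges outside all cells in $\Delta_b$ that have an end in $C_n$ and none in $C_{n+1}$. We call the latter edges its \emph{remainder}. Its roots are $A$, the track vertices of $X_n\cup X_{n+1}$, and the nodes of $R_{\pm c}$ from $X_n$ to $X_{n+1}$.
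\end{itemize}

The \emph{$n$-th arch} is the path of $H$ that starts at the vertex of $X_n$ on $R_{-c}$, runs up to $\rho_n$, follows $\rho_n$ to $R_c$, and runs down to the vertex of $X_n$ on $R_c$. Let $Y_n$ consist of the track vertices of $X_n$, as terminals, and the nodes of this arch, in order, as wires.

The \emph{section} $D_n=V_n\cup M_n$ has entrance $Y_n$ and exit $Y_{n+1}$, and the segments of the tracks form a track linkage in $V_n$. The concatenation $N_j=D_jD_{j+1}\cdots$ is a region in $u$, rooted at $A\cup Y_j$. Every region in $u$ contains $N_j$ for large $j$.

For $c<i<b$, obtain $V_n^i$ from $V_n$ by deleting the nodes strictly between $R_{-i}$ and $R_i$, and all cells that thereby lose every node. Root it at $A$ and the terminals on the tracks $R_j$ with $|j|\ge i$. Let $\cv_i$ be the set of small graphs that lie in $\fol(V_n^i)$ for infinitely many $n$. There are only finitely many small graphs with given roots. So after discarding finitely many sections we may assume that
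\begin{equation}\label{tail}
\begin{gathered}
\fol(V_n^i)\subseteq\cv_i\ \text{ for all $n$ and $i$, and}\\
\text{every cell in a section has its folio contained in $\cj$.}
\end{gathered}
\end{equation}

\section{Absorbing a neighbourhood of a thick end}\label{sec:wide}

\subsection{A wide system}

\begin{definition}\label{admissible}
Given the data $A,c,b,k,\cj,(\cv_i)$, index the terminals by $c<|i|\le k$. A block $D$ is \emph{admissible} if it is the union of a flat graph, with its frame drawn in a rectangle, and a \emph{remainder} that meets the flat graph only in $A$ and in nodes on the vertical sides, such that the following hold.
\begin{enumerate}
\item[(A1)] The frame meets the bottom side exactly in the entrance terminals $-b,\ldots,-c-1$, the entrance wires, and the entrance terminals $c+1,\ldots,b$, in this order. The same holds for the top side and the exit. For $c<|i|<b$, the two terminals with index $i$ are joined by a path $L_i$ of the frame through the interior of the rectangle, and these paths are disjoint.
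\item[(A2)] Each cell is plain or has its folio contained in $\cj$.
\item[(A3)] For $c<i<b$, obtain $D^i$ by deleting the nodes strictly between $L_{-i}$ and $L_i$ and all cells that lose every node, and root it like $V_n^i$. Then $\fol(D^i)\subseteq\cv_i$. Moreover, $D^{c+1}$ has a track linkage.
\item[(A4)] Some arc from the bottom to the top, between $L_{-c-1}$ and $L_{c+1}$, meets the frame only by crossing edges, each at most once. Each crossed edge has both ends strictly between these two paths, belongs to a plain cell and to no other cell, and lies in no slot.
\end{enumerate}
\end{definition}

\begin{lemma}\label{widesys}
For the data of Section~\ref{sec:thick}, the admissible blocks form a wide system.
\end{lemma}
\begin{proof}
For a connector, join corresponding terminals by edges, and attach the wires as leaves to the first and last rows of a large grid of plain cells. Condition (A3) holds because each $V_n^i$ has a track linkage. The arc of (A4) can run beside the grid.

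For an $n$-widening of $D$, draw $n$ curves parallel to the arc of (A4). Make them into paths of plain cells, with new nodes where they cross edges and new wires at their ends. This changes no slot and no $D^i$. One more parallel curve witnesses (A4) for the new block.
\end{proof}

Call a finite subgraph of $D_j\cdots D_{j'-1}$ \emph{full} if it contains $A$, $Y_j$, $Y_{j'}$ and the track segments between them, and has the following property: whenever it contains an edge or a non-root vertex of a cell, it contains the nodes of that cell and lifts, in that cell, of the edges between them. Every finite subgraph extends to a full one. Apart from the remainders, a full subgraph is flat, with a finite subgraph of $H$ as its frame.

This frame lies in the window of $\Delta_b$ between $\rho_{j-1}$ and $\rho_{j'+1}$, and we can give it the form (A1) by pulling its roots along disjoint arcs to these two rows. The terminals move along their tracks. The entrance wires move down through the window of $M_{j-1}$, whose interior contains nothing of the frame. The exit wires on $\rho_{j'}$ move up through the window of $M_{j'}$. Those on $R_{\pm c}$ move up alongside these rays, on the outer side, where the frame has no edges beyond $X_{j'}$.

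Now choose cores $V_n^\circ$ and $M_n^\circ$ whose union is full in $D_n$. They may be made to contain any prescribed finite subgraph. The segment of $R_c$ from the corner of the $n$-th arch to $X_{n+1}$ runs from the bottom of the rectangle to the top, with $M_n^\circ$ on its left and the adjacent cells of $V_n^\circ$ on its right. Split each node of this segment into two nodes joined by a plain cell, one for $M_n^\circ$ and one for $V_n^\circ$. At either end of the segment, keep one copy as the wire.

Call the result $D_n^\circ$, with slots $V_n^\circ$ and $M_n^\circ$. It is admissible: an arc along the segment gives (A4), and \eqref{tail} gives (A2) and (A3). Filling its slots with $V_n$ and $M_n$ and contracting the new edges gives back $D_n$.

\subsection{The chain creates no excluded minor}

\begin{lemma}\label{harmless}
Let $j'=j+m+2$, and let $\Lambda$ be a full subgraph of $D_j\cdots D_{j'-1}$. Suppose that $\Lambda$ contains lifts of the rows $\rho_{j+1},\ldots,\rho_{j+m}$ between $R_{-(b-1)}$ and $R_{b-1}$, and the segments of $R_1,\ldots,R_q$ from $\rho_{j+1}$ to $\rho_{j+m+1}$. Let $T$ be the template with base $\Lambda$, rooted at $A\cup Y_j$, obtained by attaching the standard chain of admissible blocks at $A\cup Y_{j'}$. Then $T\preceq N_j$.
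\end{lemma}
\begin{proof}
Let $\Xi$ be a context such that $\Xi\cup T$ is not free. We must show that $\Xi\cup N_j$ is not free. We may assume that $\Xi$ is finite, and cut the chain off after finitely many blocks $E_1,\ldots,E_t$.

Stack the rectangles of $\Lambda,E_1,\ldots,E_t$. Above the last one add, for each $c<i<b$, a plain \emph{cap} edge between the exit terminals $-i$ and $i$. Let $\Pi$ be the resulting graph, including $\Xi$. Its frame has $m$ disjoint concentric cycles $O_i$, $c<i<b$. Here $O_i$ consists of part of the row $\rho_{j+b-i}$, the tracks $R_{\pm i}$ continued by the paths $L_{\pm i}$ of the blocks, and a cap. The rays $R_1,\ldots,R_q$ cross these cycles in $\Lambda$ and serve as rails. Apart from $A$, the context and the remainders attach only outside all the cycles.

\smallskip\noindent\emph{Combing.}
Let $\Theta\subseteq\Pi$ be a minimal non-free subgraph. Let $I$ be its skeleton, and let $I^+$ consist of $I$ and its neighbours in $\Theta$. At most $3\ell$ nodes lie in $I^+$ or belong to a cell with a non-root vertex in $I^+$. As $m=(3\ell+1)p$, some $p$ consecutive cycles span a closed annulus containing none of these nodes. Let $O_i$ be the middle one of them.

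In $\Pi-A-I$, replace each cell that has a node in the annulus by the clique on its remaining nodes. The linkage $\Theta-I$ projects to this graph, and has no end in the annulus. By Theorem~\ref{comb} we may reroute it so that, from $O_{i-1}$ to $O_{i+1}$, it uses only the rails. Lift the clique edges back into the replaced cells, using the ray segments for the rails, and add $I$ with its edges in $\Theta$. We obtain a subgraph $\Theta'$ of $\Pi$ that is not free.

\smallskip\noindent\emph{Splitting.}
For $1\le l\le q$, let $r_l$ be the last node of $R_l$ on $O_i$, and cut the rerouted linkage at these nodes. Disjoint edges have disjoint lifts, and the two rail edges at $r_l$ lift to ray segments that share only $r_l$. Hence $\Theta'=\Theta_{\rm in}\cup\Theta_{\rm out}$, where the two parts meet only in $A\cup\{r_1,\ldots,r_q\}$ and have the following properties.
\begin{itemize}
\item $\Theta_{\rm in}$ lies in the flat graph $\Gamma$ formed by the cells in the closed disc bounded by $O_i$. We root $\Gamma$ at $A,r_1,\ldots,r_q$.
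\item $\Theta_{\rm out}$ meets each $E_x$ only within $E_x^{i+1}$, and uses only caps of index greater than $i$. In $\Lambda$ it avoids the part of each $R_l$ after $r_l$.
\end{itemize}
By Lemma~\ref{folio}(i) and (A3), a non-free graph is therefore obtained by gluing together the following: the part of $\Theta_{\rm out}$ in $\Xi\cup\Lambda$; a concatenation of graphs $J_1,\ldots,J_t\in\cv_{i+1}$ starting at the exit terminals of $\Lambda$; the caps of index greater than $i$ at its far end; and a graph $J_0\in\fol(\Gamma)$ attached at $A,r_1,\ldots,r_q$.

\smallskip\noindent\emph{Finding this graph in $\Xi\cup N_j$.}
The first part is already present. By the definition of $\cv_{i+1}$, there are $j'\le n_1<\cdots<n_t$ such that $J_x$ has a finite model in $V_{n_x}^{i+1}$. Join these models to each other and to $\Lambda$ along the tracks. All of this avoids the tails of $R_1,\ldots,R_q$ after $r_1,\ldots,r_q$.

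By (A2), Lemma~\ref{disc} and \eqref{canroute}, there is a finite model of $J_0$ that is rooted at $A,r_1,\ldots,r_q$ and avoids the tracks. We choose it in $N_j$, so that outside $A$ and these tails it avoids everything used so far. Finally, continue the tracks beyond this model and realise the caps by disjoint paths, innermost first, using rungs that lie farther and farther out. So $\Xi\cup N_j$ is not free.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Proposition~\ref{absprop}]
Only the case of a thick end remains. Let $X$ be a smallest set that separates $Y_1$ from $\omega$ in $G$. Let $B\subseteq N_1$ consist of the edges of $Q$ with an end in $C(X)$, rooted at $A\cup X$. We show that $u$ absorbs $B$.

Given $N^*\in u$, choose $j\ge2$ so large that $N:=N_j$ is contained in $N^*$ and in $Q[C(X)\cup A]$. Put $j'=j+m+2$. By Menger's theorem and the choice of $X$, there is a linkage $\lambda$ of $|X|$ paths from $Y_1$ to $Y_{j'}$ in $D_1\cdots D_{j'-1}-A$, and there is no larger one. By augmenting the tracks, we may assume that all terminals of $Y_1$ and $Y_{j'}$ are ends of $\lambda$. Each path of $\lambda$ meets $X$ exactly once. It avoids $C(X)$ before that vertex and stays in $C(X)$ after it.

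Choose the cores $V_n^\circ,M_n^\circ$ so that they contain $\lambda$, and so that their union $\Lambda$ over $j\le n<j'$ satisfies Lemma~\ref{harmless}. That lemma provides a template $T\preceq N$. As the pieces $P_i$ take the intersections of $B$ with $V_n$ and $M_n$ for $n<j$, keeping the roots of these regions and adding the vertices of $X$ as roots. Let $J$ be the intersection of $B$ with the union of their cores.

Let $B'$ be as in $(*)$. The changes to the pieces turn each $V_n$ and $M_n$ into a filling of its core. So some filling of $D_1^\circ D_2^\circ\cdots$ contracts to a graph that contains $B'$, together with the parts of $\lambda$ before $X$.

It remains to connect each vertex of $X$ to its copy in this graph. Let $\Gamma$ be a connector from the exit $Y_{j'}$ to the entrance $Y_1$. The linkage $\lambda$ starts and ends at all the terminals and at equally many wires. So $\Gamma$ links the last vertices of $\lambda$ to its first vertices, and thereby induces a permutation of the paths of $\lambda$. Let $r$ be the order of this permutation, and consider the concatenation of admissible blocks
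\[
\bigl(\Gamma D_1^\circ\cdots D_{j'-1}^\circ\bigr)^{r-1}\ \Gamma\ D_1^\circ D_2^\circ\cdots,
\]
with its last, infinite, factor filled as above. By Lemma~\ref{chain}, it is a rooted minor of a filling of the chain of $T$. Let $T^*$ be the corresponding filling of $T$.

From $x\in X$, follow $\lambda$ in $J\cup\Lambda$ to $Y_{j'}$. Then pass through the $r$ connectors and the $r-1$ copies of $\lambda$ between them. By the choice of $r$, we arrive in the last factor at the first vertex of the path of $\lambda$ that contains $x$. Follow this path to the copy of $x$. These routes are disjoint for distinct $x$, and meet the copy of $B'$ only in its roots. Hence $B'<J\cup T^*$, which is $(*)$.
\end{proof}

This completes the proof of Proposition~\ref{templ}, and with it of Theorems~\ref{cofinal} and~\ref{main}.

\section{Further remarks and questions}

The hypotheses of Theorem~\ref{main} cannot simply be dropped. Corollary~\ref{iff} shows this for connectedness, and $\Forb(K_\infty)$ shows it for finiteness. Nor can minors be replaced by topological minors: a graph containing all planar graphs as topological minors has a $K_\infty$ minor \cite{Lehner}.

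When several finite graphs are excluded and some are disconnected, either outcome is possible. The graphs embeddable in the torus have no $<$-universal element, by an argument of Thomassen reported in \cite{DK}. The apex graphs have one, namely the cone over a universal planar graph. By Theorem~\ref{cofinal}, such a class has a $<$-universal element if and only if every countable subfamily has an upper bound in the class. We have not turned this into a finite criterion, so the following problem from \cite{Geo} remains open.

\begin{problem}
Given finitely many finite graphs, not all connected, is it decidable whether the class obtained by excluding them has a $<$-universal element?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ubi1} N.~Bowler, C.~Elbracht, J.~Erde, J.~P.~Gollin, K.~Heuer, M.~Pitz and M.~Teegen. Ubiquity in graphs I: Topological ubiquity of trees. arXiv:1806.04008.

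\bibitem{Ubi2} N.~Bowler, C.~Elbracht, J.~Erde, J.~P.~Gollin, K.~Heuer, M.~Pitz and M.~Teegen. Ubiquity in graphs II: Ubiquity of graphs with nowhere-linear end structure. arXiv:1809.00602.

\bibitem{Diestel} R.~Diestel. \emph{Graph Theory}, 5th edition. Springer, 2017.

\bibitem{Tangles} R.~Diestel. Ends and tangles. \emph{Abh. Math. Semin. Univ. Hambg.} 87, 2017.

\bibitem{DHV} R.~Diestel, R.~Halin and W.~Vogler. Some remarks on universal graphs. \emph{Combinatorica} 5, 1985.

\bibitem{DK} R.~Diestel and D.~K\"uhn. A universal planar graph under the minor relation. \emph{J. Graph Theory} 32, 1999.

\bibitem{DT} R.~Diestel and R.~Thomas. Excluding a countable clique. \emph{J. Combin. Theory Ser. B} 76, 1999.

\bibitem{DS} G.~A.~Dirac and S.~Schuster. A theorem of Kuratowski. \emph{Indag. Math.} 16, 1954.

\bibitem{Geo} A.~Georgakopoulos. On graph classes with minor-universal elements. arXiv:2212.05498.

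\bibitem{GST} P.~A.~Golovach, G.~Stamoulis and D.~M.~Thilikos. Combing a linkage in an annulus. \emph{SIAM J. Discrete Math.} 37, 2023. arXiv:2207.04798.

\bibitem{Halin} R.~Halin. \"Uber die Maximalzahl fremder unendlicher Wege in Graphen. \emph{Math. Nachr.} 30, 1965.

\bibitem{HMSTW} T.~Huynh, B.~Mohar, R.~\v{S}\'amal, C.~Thomassen and D.~R.~Wood. Universality in minor-closed graph classes. arXiv:2109.00327.

\bibitem{Kont} G.~Kontogeorgiou. A short proof of the existence of a minor-universal countable planar graph. arXiv:2309.06669.

\bibitem{Krill} T.~Krill. Universal graphs with forbidden wheel minors. arXiv:2309.12473.

\bibitem{Lehner} F.~Lehner. Universal planar graphs for the topological minor relation. \emph{Combinatorica} 44, 2024.

\bibitem{Pach} J.~Pach. A problem of Ulam on planar graphs. \emph{European J. Combin.} 2, 1981.

\bibitem{GM9} N.~Robertson and P.~D.~Seymour. Graph minors. IX. Disjoint crossed paths. \emph{J. Combin. Theory Ser. B} 49, 1990.

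\bibitem{GM13} N.~Robertson and P.~D.~Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63, 1995.

\bibitem{GM20} N.~Robertson and P.~D.~Seymour. Graph minors. XX. Wagner's conjecture. \emph{J. Combin. Theory Ser. B} 92, 2004.

\bibitem{RST} N.~Robertson, P.~D.~Seymour and R.~Thomas. Sachs' linkless embedding conjecture. \emph{J. Combin. Theory Ser. B} 64, 1995.

\end{thebibliography}
\end{document}
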